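\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\hfill MSC 20D60, 20D08

\bigskip

\begin{center}
{\bf {\large A short proof that $J_4 \times J_4$ is recognizable by spectrum}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract} {\it Gorshkov and Maslova showed that a finite group with the same element orders as $J_4\times J_4$ is isomorphic to $J_4\times J_4$. We give a short proof of their theorem. It needs only textbook group theory, Atlas data on $J_4$, and the list of simple groups whose orders have no prime divisor greater than $43$.}

\bigskip

\section{Introduction}

All groups below are finite. The {\it spectrum} $\omega(G)$ of a group $G$ is the set of orders of its elements, and $\pi(G)$ is the set of primes dividing $|G|$. One calls $G$ {\it recognizable by spectrum} if $\omega(H)=\omega(G)$ implies $H\cong G$.

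In 1997 V.~D.~Mazurov \cite{Mazurov3} found a recognizable direct square of a simple group, namely $Sz(2^7)\times Sz(2^7)$. In 2019 I.~B.~Gorshkov and N.~V.~Maslova \cite{GM} obtained a second example.

\begin{theorem}
If $G$ is a finite group and $\omega(G)=\omega(J_4\times J_4)$, then $G\cong J_4\times J_4$.
\end{theorem}

Their proof starts from a criterion of nonsolvability \cite[Proposition~1]{GM}: the spectrum of a solvable group cannot contain all pairwise products and no triple product of four primes, provided that $p\nmid q-1$ for any two of them. In 2022 Zh.~Wang, A.~V.~Vasil'ev, M.~A.~Grechkoseeva, and A.~Kh.~Zhurtov \cite{WVGZ} removed this proviso and treated the squares of all simple Suzuki groups. The squares of $J_1$ and of the small Ree groups followed in \cite{LMVW}.

We give a shorter proof of the Theorem, based on a different criterion. For a set of primes $\tau$, call a group {\it $\tau$-selected} if the order of each of its composition factors is divisible by at most one prime from $\tau$. This class of groups goes back to S.~A.~Chunikhin.

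\begin{prop}\label{five}
Let $\tau$ be a set of five primes such that $p\nmid q-1$ for all $p,q\in\tau$. If $X$ is a $\tau$-selected group and $\tau\subseteq\pi(X)$, then $pqr\in\omega(X)$ for some three distinct primes $p,q,r\in\tau$.
\end{prop}

The fifth prime makes an elementary proof possible. Moreover, no products of primes are assumed to lie in $\omega(X)$. So the proposition applies both to $G$ and to its normal subgroups, and it yields both composition factors $J_4$. This removes the separate treatment of the prime $11$ and the case analysis of composition factors by which the second factor is found in \cite{GM}. We also do not need Zhang's bound for solvable groups, Gross's theorem on Hall subgroups, Thompson's theorem on fixed-point-free automorphisms, a theorem of Hall--Higman type, or results on modules for $U_3(11)$, all of which are used there. The classification of finite simple groups enters only through Lemma~\ref{simple}.

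Several ideas are retained from \cite{GM}: the condition $p\nmid q-1$, the use of the tables in \cite{Zav}, the reductions by the Frattini argument, the passage to the centralizer of a cyclic Sylow subgroup (compare also the case of $Sz(8)$ in \cite{WVGZ}), and the element of order $32$ in $J_4\wr C_2$. Lemma~\ref{covers} also follows the method of \cite{GM}, but another choice of Frobenius subgroups replaces eight cases by one computation.

\medskip

\noindent{\bf Remark.} Four primes would not suffice in Proposition~\ref{five}, as is shown by a direct product of Frobenius groups of orders $p^aq$ and $r^bs$.

\section{Preliminaries}

We name simple groups and their subgroups as in \cite{Atlas}. Groups act on the right, and elementary abelian groups are regarded as vector spaces when convenient. For a subgroup $U$ of a group $H$, let $\widehat U$ be the sum of the elements of $U$ in the group ring $\mathbb{Z}H$.

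A subgroup of a $\tau$-selected group is $\tau$-selected, since each of its composition factors is a section of a composition factor of the whole group.

The first three lemmas are essentially known, and we include their short proofs. Lemma~\ref{fixed}(1) is a form of Mazurov's lemma \cite[Lemma~1]{Mazurov1}, proved here by the classical partition argument. For solvable groups, Lemma~\ref{three} goes back to Higman \cite{Higman}.

\begin{lem}\label{fixed}
Let a group $H$ act on a non-zero vector space $V$ over $\mathbb{F}_p$.

$(1)$ If $H=F\rtimes C$ is a Frobenius group whose kernel $F$ has order coprime to $p$ and acts non-trivially, then $V\widehat C\ne0$. In particular, $C_V(C)\ne0$.

$(2)$ If $H$ is a non-cyclic elementary abelian $q$-group with $q\ne p$, then $C_V(h)\ne0$ for some non-trivial $h\in H$.
\end{lem}

\begin{proof}
Note that $V\widehat U\subseteq C_V(U)$ for every $U\le H$.

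(1) The kernel and the conjugates of $C$ partition $H$, so
$$\widehat C\widehat F=\widehat H=\widehat F+\sum_{f\in F}(f^{-1}\widehat Cf-1).$$
If $V\widehat C=0$, then $|F|v=v\widehat F\in C_V(F)$ for all $v\in V$, and $F$ acts trivially.

(2) We may take $|H|=q^2$. Then $\sum\widehat U=\widehat H+q$, where $U$ runs over the $q+1$ subgroups of order $q$. If $C_V(U)=0$ for all these $U$, then $qV=0$, which is impossible.
\end{proof}

\begin{lem}\label{tower}
Let $X$ be a $\tau$-selected group with $\tau\subseteq\pi(X)$. Then there are an ordering $p_1,\ldots,p_n$ of $\tau$ and non-trivial elementary abelian $p_i$-subgroups $P_i$ of $X$ such that $P_j$ normalizes $P_i$ whenever $i<j$.
\end{lem}

\begin{proof}
We use induction on $|\tau|$, the case $\tau=\varnothing$ being trivial. Let $N$ be a normal subgroup of $X$ of least order with $\pi(N)\cap\tau\ne\varnothing$, and let $N/M$ be a chief factor of $X$. Then $\pi(M)\cap\tau=\varnothing$ and $N/M$ is a direct power of a composition factor of $X$. So $\pi(N)\cap\tau$ consists of one prime $p_1$. Take a Sylow $p_1$-subgroup $P$ of $N$ and put $P_1=\{z\in Z(P)\mid z^{p_1}=1\}$. The Frattini argument gives $X=N\,N_X(P)$, whence $\tau\setminus\{p_1\}\subseteq\pi(N_X(P))$. By induction we find $P_2,\ldots,P_n$ inside $N_X(P)$, and this group normalizes $P_1$.
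\end{proof}

\begin{lem}\label{three}
If $X$ is $\tau$-selected and $|\tau\cap\pi(X)|\ge3$, then $pq\in\omega(X)$ for some distinct $p,q\in\tau$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{tower} to three primes from $\tau\cap\pi(X)$, and let $1\ne z\in P_3$. We are done unless $C_{P_1}(z)=C_{P_2}(z)=1$. In that case $P_2\langle z\rangle$ is a Frobenius group, and $P_2$ centralizes $P_1$ by Lemma~\ref{fixed}(1).
\end{proof}

From now on,
$$\rho=\{23,29,31,37,43\}\qquad\text{and}\qquad\Omega=\omega(J_4\times J_4).$$
For $q\in\rho$, the number $q-1$ has no prime divisor greater than $11$. So $\rho$ satisfies the condition on $\tau$ in Proposition~\ref{five}.

\begin{lem}[{\rm See \cite{Atlas}}]\label{atlas}
$(1)$ $|J_4|=2^{21}\cdot3^3\cdot5\cdot7\cdot11^3\cdot23\cdot29\cdot31\cdot37\cdot43$ and $Out(J_4)=1$.

$(2)$ The element orders of $J_4$ are the primes in $\rho$ and the divisors of $16$, $24$, $28$, $30$, $35$, $40$, $42$, $44$, $66$.

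$(3)$ $J_4$ has subgroups $2^{11}{:}M_{24}$, $2^{10}{:}L_5(2)$, $23{:}22$, and $29{:}28$.
\end{lem}

\begin{lem}\label{data}
$(1)$ If $p,q\in\rho$ are distinct, then $\Omega$ contains $pq$ but no larger multiple of $pq$.

$(2)$ None of the numbers $25$, $32$, and $8\cdot7\cdot11$ lies in $\Omega$.

$(3)$ $J_4$ has Frobenius subgroups $2^{11}{:}23$, $2^{10}{:}31$, $23{:}11$, and $29{:}28$, each with cyclic complement.
\end{lem}

\begin{proof}
The members of $\Omega$ are the least common multiples of two element orders of $J_4$. Those orders include no proper multiple of a prime from $\rho$ and none of $25$, $32$, $56$, $77$, $88$. This gives (1) and (2). The groups in (3) lie in those of Lemma~\ref{atlas}(3). They are Frobenius groups because a subgroup of order $p\in\rho$ is its own centralizer in $J_4$.
\end{proof}

\begin{lem}\label{simple}
If $\omega(X)\subseteq\Omega$ and $X$ has no composition factor isomorphic to $J_4$, then $X$ is $\rho$-selected.
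\end{lem}

\begin{proof}
By \cite[Table~1]{Zav}, the simple groups $S$ with $\pi(S)\subseteq\pi(J_4)$ and $|\pi(S)\cap\rho|\ge2$ are $L_2(43^2)$, $S_4(43)$, and $J_4$. The first embeds in the second and has an element of order $(43^2+1)/2=25\cdot37$. Since $25\notin\Omega$, neither of these two is a section of $X$.
\end{proof}

\begin{lem}\label{covers}
If $V\unlhd E$, $E/V\cong J_4\times J_4$, and $\omega(E)\subseteq\Omega$, then $V=1$.
\end{lem}

\begin{proof}
Take a counterexample with $|E|$ least. Passing to quotients shows that $V$ is a minimal normal subgroup. If $P\ne1$ is a Sylow $p$-subgroup of $V$, then $N_E(P)/N_V(P)\cong E/V$ by the Frattini argument, so $N_E(P)=E$ by minimality. Hence $V=P$ is an irreducible $\mathbb{F}_p$-module for $E/V=H_1\times H_2$, where $H_1\cong H_2\cong J_4$.

If $V$ is central, then $pqr\in\omega(E)$ for distinct $q,r\in\rho\setminus\{p\}$, contrary to Lemma~\ref{data}(1). So we may assume that $H_1$ acts non-trivially. Then $C_V(H_1)=0$ by irreducibility. Choose Frobenius subgroups $F_1\langle x\rangle\le H_1$ and $F_2\langle y\rangle\le H_2$ from the following table, and put $n=|x||y|$.
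$$
\begin{array}{c|c|c|c}
p & F_1\langle x\rangle & F_2\langle y\rangle & pn\\ \hline
2 & 29{:}28 & 23{:}11 & 8\cdot7\cdot11\\
31 & 2^{10}{:}31 & 2^{11}{:}23 & p\cdot23\cdot31\\
\text{any other} & 2^{11}{:}23 & 2^{10}{:}31 & p\cdot23\cdot31
\end{array}
$$
In each row $|x|$ and $|y|$ are coprime, $p$ does not divide $|F_1||F_2||y|$, and $pn\notin\Omega$.

The simple group $H_2$ acts on $V$ trivially or faithfully, so $W=C_V(y)\ne0$, in the latter case by Lemma~\ref{fixed}(1). The simple group $H_1$ acts on $W$, and it does so faithfully because $C_V(H_1)=0$. By Lemma~\ref{fixed}(1), there is $w\in W$ with $w\widehat{\langle x\rangle}\ne0$. Therefore
$$u=w\widehat{\langle xy\rangle}=w\widehat{\langle y\rangle}\widehat{\langle x\rangle}=|y|\,w\widehat{\langle x\rangle}\ne0.$$
Let $g\in E$ be a preimage of $xy$. In multiplicative notation,
$$(gw)^n=g^n\,w^{g^{n-1}}\cdots w^gw=g^nu.$$
Thus at least one of $g^n$ and $(gw)^n$ is a non-trivial element of $V$. As $|xy|=n$, one of $g$ and $gw$ has order $pn$, a contradiction.
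\end{proof}

\section{Proof of Proposition~\ref{five}}

Suppose that $X$ is a counterexample, and take $P_1,\ldots,P_5$ as in Lemma~\ref{tower}. Then
\begin{equation}\tag{$*$}
\text{non-trivial elements of three different $P_i$ never commute pairwise.}
\end{equation}
We make four observations.

\medskip

(a) {\it If $1\ne z\in P_k$, then $C_{P_i}(z)\ne1$ for at most two indices $i\ne k$. Moreover, $P_2$ is non-cyclic.}

Otherwise Lemma~\ref{three}, applied to $C_X(z)$ and $\tau\setminus\{p_k\}$, gives an element of order $qr$ commuting with $z$, and $p_kqr\in\omega(X)$. If $P_2$ were cyclic, then $P_3$, $P_4$, and $P_5$ would centralize it, because no prime in $\tau$ divides $p_2-1$. This is excluded by the first assertion.

\medskip

(b) {\it Let $j<k$, and let $z\in P_k$ normalize a non-trivial subgroup $B\le P_j$ with $C_B(z)=1$. Then $B$ is non-cyclic, and $B$ centralizes every $P_i$ such that $i<j$ and $C_{P_i}(z)=1$.}

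Indeed, $B\langle z\rangle$ is a Frobenius group. Its kernel is non-cyclic because $p_k\nmid p_j-1$, and the rest follows from Lemma~\ref{fixed}(1).

\medskip

(c) {\it If $1<i<j$ and $P_i$ is non-cyclic, then no non-cyclic subgroup $B\le P_j$ centralizes $P_i$} (compare \cite[Lemma~4]{Mazurov3}).

By Lemma~\ref{fixed}(2), $W=C_{P_1}(a)\ne1$ for some non-trivial $a\in P_i$. If $B$ centralizes $P_i$, then $B$ acts on $W$, and $C_W(b)\ne1$ for some non-trivial $b\in B$ by the same lemma. This contradicts $(*)$.

\medskip

(d) {\it If $j\ge3$, then no non-cyclic subgroup $B\le P_j$ centralizes $P_1$ or $P_2$.}

By (a) and (c), the $B$-invariant subgroup $D=[P_2,B]$ of $P_2$ is non-trivial. By Lemma~\ref{fixed}(2), $C_D(b)\ne1$ for some non-trivial $b\in B$. The group $P_2B$ acts on $P_1$. If $B$ acts trivially, then so does $D$, contrary to $(*)$.

\medskip

Now fix a non-trivial $z\in P_5$. By (a), there are indices $i<j\le4$ with $C_{P_i}(z)=C_{P_j}(z)=1$. For any such pair, $P_i$ and $P_j$ are non-cyclic and centralize each other by (b). Hence $i=1$ by (c), and then $j=2$ by (d). It follows that
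$$[P_1,P_2]=1,\qquad C_{P_3}(z)\ne1,\qquad C_{P_4}(z)\ne1.$$
Put $B=C_{P_3}(z)$ and take a non-trivial $t\in C_{P_4}(z)$. Then $t$ normalizes $B$. Since $z$ centralizes both $B$ and $t$, condition $(*)$ gives $C_B(t)=1$. Since $[P_1,P_2]=1$, it also gives $C_{P_1}(t)=1$ or $C_{P_2}(t)=1$. By (b), the group $B$ is non-cyclic and centralizes $P_1$ or $P_2$. This contradicts (d). \qed

\section{Proof of Theorem}

Let $\omega(G)=\Omega$. Lemma~\ref{simple}, Proposition~\ref{five}, and Lemma~\ref{data}(1) together show that
\begin{equation}\tag{$**$}
\text{every $X\le G$ with $\rho\subseteq\pi(X)$ has a composition factor $J_4$.}
\end{equation}
In particular, this holds for $G$ itself.

Fix a chief series of $G$, and consider any of its factors $M/N\cong J_4^{\,m}$. We have $m\le2$, since $23\cdot29\cdot31\notin\Omega$. The group $G/C_G(M/N)$ lies between $J_4^{\,m}$ and $Aut(J_4^{\,m})=J_4\wr S_m$, and it permutes the $m$ simple factors transitively. If $m=2$, it is therefore $J_4\wr C_2$. But if $a\in J_4$ has order $16$ and $s$ interchanges the coordinates, then $(a,1)s$ has order $32\notin\Omega$. Hence
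$$M/N\cong J_4\qquad\text{and}\qquad G/C_G(M/N)\cong J_4.$$

Suppose that the series has only one such factor, and let $K$ be its centralizer. By the Jordan--H\"older theorem, $K$ has no composition factor $J_4$. By $(**)$, some $p\in\rho$ does not divide $|K|$. So a Sylow $p$-subgroup $P$ of $G$ has order $p$, and $P\cap K=1$. Let $q\in\rho\setminus\{p\}$. Since $pq\in\omega(G)$ and all subgroups of order $p$ are conjugate, $P$ centralizes an element of order $q$. This element lies in $K$, because $pq\notin\omega(G/K)$. Thus $\pi(C_K(P))\cap\rho=\rho\setminus\{p\}$. The group $K$ is $\rho$-selected by Lemma~\ref{simple}, and hence so is $C_K(P)$. By Lemma~\ref{three}, $qr\in\omega(C_K(P))$ for some distinct $q,r\in\rho\setminus\{p\}$. Then $pqr\in\Omega$, contrary to Lemma~\ref{data}(1).

So the series has two factors $M_1/N_1$ and $M_2/N_2$ isomorphic to $J_4$, where $M_1\le N_2$. Their centralizers $K_1$ and $K_2$ are distinct, since $M_1$ lies in $K_2$ but not in $K_1$. Both quotients $G/K_i$ are isomorphic to the simple group $J_4$, so $G/(K_1\cap K_2)\cong J_4\times J_4$. By Lemma~\ref{covers}, $K_1\cap K_2=1$. \qed

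\end{document}
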